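\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{inttheo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\HH}{{\rm H}}
\newcommand{\hU}{\widehat U}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title{On the cohomology of nilpotent groups\\ and their Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\tableofcontents

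\begin{abstract}
\noindent
We show that for every odd prime $p$ the Lazard correspondence between torsion-free nilpotent pro-$p$ groups and Lie algebras fails to preserve mod $p$ cohomology, already in nilpotency class 2. In this case the Betti numbers agree in degrees at most $p$, and can differ in any higher degree. For graded Lie algebras of each class $c<p$ we determine, with at most one exception, the degrees in which the Betti numbers always agree. The proofs rest on a formula for the first differential of the spectral sequence relating the two cohomology theories. As a consequence, no odd prime is large enough for Nomizu's theorem to hold for all two-step nilmanifolds.
\end{abstract}

\section*{Introduction}

Let $p$ be an odd prime, and let $\g$ be a Lie algebra over $\Z_p$ which is free of finite rank and nilpotent of class at most $c$, where $c<p$. The Baker--Campbell--Hausdorff formula turns $\g$ into a pro-$p$ group $G=\exp(\g)$, and by a theorem of Lazard \cite{L54} every finitely generated torsion-free pro-$p$ group of class less than $p$ arises in this way. The question that we study is whether this correspondence preserves cohomology, that is, whether the numbers
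$$h^i(G)=\dim \HH^i(G,\F_p),\qquad h^i(\g)=\dim \HH^i(\g,\F_p)$$
are equal.

With coefficients in a field of characteristic zero the two cohomology theories agree, by the theorems of Nomizu \cite{N} and Lazard \cite[Ch.~V]{L65}. Lambe and Priddy \cite{LP} showed that Nomizu's isomorphism holds integrally away from finitely many primes. These primes depend on the group, whereas the Lazard correspondence only excludes the primes $p\leq c$.

There is a fair amount of evidence for a positive answer. The correspondence preserves cohomology in degrees at most 2 under suitable bounds on the class, see Eick, Horn and Zandi \cite{EHZ} and Garaialde Oca\~na and Gonz\'alez-S\'anchez \cite{GG}. Huber, Kings and Naumann \cite{HKN} proved an integral comparison theorem in all degrees for saturated equi-$p$-valued groups. For groups of class 2, Huebschmann \cite{H} constructed small resolutions by homological perturbation, and Kuz'min and Semenov \cite{KS} proved that a free nilpotent group of class 2 has the same integral homology as its Lie ring.

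Our first result says that the answer is negative for every $p$, and locates the failure exactly when $c=2$.

\begin{inttheo}[{Theorems \ref{low} and \ref{class two}}]\label{A}
Let $p$ be an odd prime. The equality $h^i(G)=h^i(\g)$ holds for all $\g$ of class at most $2$ if and only if $i\leq p$.
\end{inttheo}

Both implications come from one formula. Call $\g$ {\em graded of length $c$} if $\g=\g_1\oplus\ldots\oplus\g_c$ with $[\g_a,\g_b]\subset\g_{a+b}$. Every $\g$ of class at most 2 is graded of length 2, with the centre as $\g_2$. For graded $\g$ the natural filtration of the group algebra gives a spectral sequence
\begin{equation}\label{ss intro}
E_1=\HH^*(\g,\F_p)\Rightarrow \HH^*(G,\F_p)
\end{equation}
of the kind considered by Lazard \cite{L65} and May \cite{M}, see also \cite{SW}. For $X\in\g$ the automorphism $\exp(t\ad X)$ of $\g[t]$ acts by pullback on $\HH^*(\g,\F_p)[t]$. We denote by $\Theta_X$ the coefficient of $t^p$ in this action. The coefficient of $t$ is zero by Cartan's homotopy formula, but in characteristic $p$ this does not force $\Theta_X$ to vanish.

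\begin{inttheo}[{Theorem \ref{formula}}]\label{B}
Let $\g$ be graded of length $c<p$. The differential $d_r$ of $(\ref{ss intro})$ is zero unless $p-1$ divides $r$. If $X_j$ is a basis of $\g_1$ and $x_j\in\HH^1(\g,\F_p)$ are the dual linear forms, then
$$d_{p-1}(u)=-\sum_j x_j\cup\Theta_{X_j}(u).$$
\end{inttheo}

To make this differential non-zero we proceed in two steps. The first step removes the cup-product, which may well annihilate $\Theta_{X_j}(u)$. We take $\g=\n\otimes\cO$, where $\cO$ is the unramified quadratic extension of $\Z_p$. Over $\F_{p^2}$ this Lie algebra splits into two copies of $\n$. Since $\Theta_X$ is homogeneous of degree $p$ in $X$, the two factors of the cup-product end up in different copies. It is then enough to have $\Theta_X\neq 0$ on the cohomology of $\n$. The use of $\F_{p^2}$ to separate a representation from its Frobenius twist is familiar from the work of Cline, Parshall, Scott and van der Kallen \cite{CPSK}, and also appears in Petrov's paper \cite{P}. In the second step we obtain $\n$ from an exterior algebra with quadratic relations and a derivation $D$. The relations are chosen to kill $Du$ but not the divided power $D^pu/p!$, for a suitable element $u$.

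The same method applies in any class.

\begin{inttheo}[{Theorems \ref{low} and \ref{higher class}}]\label{C}
Let $3\leq c<p$.

{\rm (a)} If $(c-2)i<p$ or $(c-1)(i-1)<p$, then $h^i(G)=h^i(\g)$ for all graded $\g$ of length $c$.

{\rm (b)} If $(c-2)(i-1)\geq p-1$, then $h^i(G)<h^i(\g)$ for some graded $\g$ of length $c$.
\end{inttheo}

When $c-2$ divides $p-1$, in particular for $c=3$ and $c=4$, this decides every degree. Otherwise it decides every degree except possibly $i=\lceil (p-1)/(c-2)\rceil$, which we leave open. Theorem \ref{C} also shows that the known results in degree 2 do not extend any further: for $p\geq 5$, the number $h^3$ is preserved for all graded Lie algebras of length $c$ if and only if $c\leq (p+1)/2$.

For Lie algebras that are not graded we prove the equality $h^i(G)=h^i(\g)$ in the smaller range $(c-1)i<p$, see Proposition \ref{ungraded}. In Corollaries \ref{nilmanifolds} and \ref{saturated} we deduce from Theorem \ref{A} that the primes excluded in \cite{LP} cannot be bounded in terms of the class, and that the comparison theorem of \cite{HKN} does not extend to all saturated groups.

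\medskip

{\bf Notation.} The prime $p$ is odd. Lie algebras over $\Z_p$ are free of finite rank, and cohomology of pro-$p$ groups is continuous. The word {\em degree} refers to the cohomological grading. The grading of $\g$, and the gradings that it induces on the enveloping algebra, on $\g^\vee$ and on cochains, are called {\em weights}; they are taken to be non-negative. We write $e_j$ for the $j$-th standard basis vector of $\Z^n$.

\section{Group algebras}

Let $\g$ be nilpotent of class at most $c$, where $c<p$. Choose a basis $X_1,\ldots,X_N$ of $\g$ and weights $1\leq w_1\leq\ldots\leq w_N\leq c$ such that $[X_j,X_k]$ is a linear combination of the $X_l$ with $w_l\geq w_j+w_k$. Any basis adapted to the intersections of $\g$ with the lower central series of $\g\otimes\Q_p$ has this property. When $\g$ is graded, we always take a homogeneous basis with its given weights.

The ordered monomials $X^\alpha=X_1^{\alpha_1}\cdots X_N^{\alpha_N}$ form a basis of the enveloping algebra $U=U(\g)$. Put $w(\alpha)=\sum\alpha_jw_j$, and consider the completions
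$$\hU=\prod_\alpha\Z_pX^\alpha\ \subset\ \hU_\Q=\prod_\alpha\Q_pX^\alpha .$$
The ideals $F^w=\prod_{w(\alpha)\geq w}\Q_pX^\alpha$ satisfy $F^vF^w\subset F^{v+w}$. We say that a linear endomorphism of $\hU_\Q$ has {\em order at least $r$} if it sends $F^w$ to $F^{w+r}$ for all $w$.

The exponential series defines a homomorphism $G\to\hU_\Q^\times$. Let $b_j=\exp(X_j)-1$. The ordered monomials $b^\alpha$ satisfy $b^\alpha\equiv X^\alpha \bmod F^{w(\alpha)+1}$. Every element of $G$ can be written uniquely as
$$\exp(\lambda_1X_1)\cdots\exp(\lambda_NX_N)=\sum_\alpha\binom{\lambda_1}{\alpha_1}\cdots\binom{\lambda_N}{\alpha_N}b^\alpha,\qquad \lambda_j\in\Z_p.$$
By Mahler's theorem, these products of binomial coefficients form an orthonormal basis of the space of continuous functions on $G$. Hence the completed group algebra $\Z_p[[G]]$ is identified with the subring $A=\prod_\alpha\Z_pb^\alpha$ of $\hU_\Q$.

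When $\g$ is graded, each index $j$ with $w_j=1$ gives two derivations of $U$. The first one, $\nabla_j$, sends $X_j$ to $1$ and the other basis vectors to $0$. It is well defined because the $j$-th coordinate vanishes on $[\g,\g]$. The second one is
$$\delta_j(a)=\frac{X_j^pa-aX_j^p}{p!}.$$
It preserves $U$ because $X_j^p$ is central in $U/p$. Indeed, $\ad(X_j^p)\equiv(\ad X_j)^p \bmod p$, and $(\ad X_j)^p$ is zero on $\g$.

\begin{lem}\label{psi}
There is a $\Q_p$-linear automorphism $\psi$ of $\hU_\Q$ such that $\psi(\hU)=A$ and $\psi-\id$ has order at least $p-1$. If $\g$ is graded, then $\psi$ can be chosen so that
$$\psi-\id-\frac{1}{p!}\sum_{w_j=1}X_j^p\,\nabla_j$$
has order at least $p$.
\end{lem}
{\em Proof.} Let $\tilde b_j=\sum_{m=1}^{p-1}X_j^m/m!\in U$. Since $\tilde b^\alpha\equiv X^\alpha\bmod F^{w(\alpha)+1}$, we have $\hU=\prod\Z_p\tilde b^\alpha$. Thus the continuous linear map $\psi_0$ sending $\tilde b^\alpha$ to $b^\alpha$ carries $\hU$ onto $A$. The series $b_j-\tilde b_j$ begins with $X_j^p/p!$, so
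\begin{equation}\label{leading}
b^\alpha-\tilde b^\alpha\equiv\frac{1}{p!}E(X^\alpha)\bmod F^{w(\alpha)+p},\quad\text{where}\quad E(X^\alpha)=\sum_{w_j=1}\alpha_jX^{\alpha+(p-1)e_j}.
\end{equation}
This proves the first statement, with $\psi=\psi_0$.

Let $\g$ be graded. By (\ref{leading}), the map $\psi_0-\id-E/p!$ has order at least $p$. As $X_j^p$ is central modulo $p$, we can write $E=\sum_{w_j=1} X_j^p\nabla_j+pE'$, where $E'$ preserves $U$ and raises weights by $p-1$. Then $\psi=\psi_0\circ(\id-E'/(p-1)!)$ has the required properties. \hfill$\Box$

\medskip

Define a second product on $\hU$ by $a*b=\psi^{-1}(\psi(a)\psi(b))$, so that $(\hU,*)\cong\Z_p[[G]]$. The constant term $\varepsilon\colon\hU\to\Z_p$ is the augmentation for both products.

\begin{cor}\label{star}
For $a\in F^v$ and $b\in F^w$ we have $a*b\equiv ab \bmod F^{v+w+p-1}$. If $\g$ is graded, then
$$a*b\equiv ab-\sum_{w_j=1}\delta_j(a)\nabla_j(b)\ \bmod F^{v+w+p}.$$
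\end{cor}
{\em Proof.} The first congruence is clear. For the second one, put $\eta=\sum X_j^p\nabla_j/p!$. Then $a*b\equiv ab+\eta(a)b+a\eta(b)-\eta(ab)$. By the Leibniz rule the last three terms add up to $\sum(aX_j^p-X_j^pa)\nabla_j(b)/p!$. \hfill$\Box$

\medskip

Let $W_wC^n$ be the space of multilinear forms $f\colon\hU^n\to\F_p$ such that $f(a_1,\ldots,a_n)=0$ whenever $a_k\in F^{v_k}$ with $\sum v_k>w$. Let $C^n$ be the union of these spaces. The formula
\begin{multline}\label{bar}
(df)(a_0,\ldots,a_n)=\varepsilon(a_0)f(a_1,\ldots,a_n)+\sum_{m=1}^n(-1)^mf(\ldots,a_{m-1}a_m,\ldots)\\
+(-1)^{n+1}f(a_0,\ldots,a_{n-1})\varepsilon(a_n)
\end{multline}
defines a differential $d_\g$ on $C$. The same formula with the product $*$ defines a differential $d_G$. Both preserve the filtration $W$.

By Mahler's theorem, $(C,d_G)$ is the standard complex of continuous cochains of $G$. The complex $(C,d_\g)$ computes $\HH^*(\g,\F_p)$. Indeed, antisymmetrisation is a filtered map from this complex to the Chevalley--Eilenberg complex, and on the associated graded complexes it is the usual quasi-isomorphism for $\gr\g$, see \cite[Ch.~XIII]{CE}. The filtration is exhaustive and bounded below, so we obtain two convergent spectral sequences
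\begin{equation}\label{ss}
E_1^{n,w}\Rightarrow\HH^n(G,\F_p),\qquad E_1^{n,w}\Rightarrow\HH^n(\g,\F_p),
\end{equation}
with differentials $d_r\colon E_r^{n,w}\to E_r^{n+1,w-r}$. In both of them $E_1^{n,w}$ is the part of $\HH^n(\gr\g,\F_p)$ of weight $w$. It is zero unless $n\leq w\leq cn$, hence
\begin{equation}\label{range}
d_r \text{ is zero on classes of degree } n \text{ if } r\geq (c-1)n.
\end{equation}

\begin{prop}\label{ungraded}
If $(c-1)i<p$, then $h^i(G)=h^i(\g)$.
\end{prop}
{\em Proof.} The group $E_r^{n,w}$ is the image of $\HH^n(W_w/W_{w-r})$ in $E_1^{n,w}$, taken modulo the kernel of $E_1^{n,w}\to\HH^n(W_{w+r-1}/W_{w-1})$. For $r=p-1$ the differentials $d_G$ and $d_\g$ agree on both of these subquotients of $C$, by Corollary \ref{star}. Thus the two spectral sequences have the same terms $E_{p-1}^{n,w}$. By (\ref{range}), we have $E_{p-1}^{i,w}=E_\infty^{i,w}$ in each of them. \hfill$\Box$

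\section{The first differential}

From now on $\g$ is graded of length $c<p$, and $d_r$ denotes the differential of the first spectral sequence in (\ref{ss}). Its first page is $\HH^*(\g,\F_p)$. Therefore $h^i(G)\leq h^i(\g)$, with equality if and only if all differentials vanish on classes of degrees $i-1$ and $i$.

For $w_j=1$ the linear form $x_j=\varepsilon\circ\nabla_j$ is a $1$-cocycle. Its restriction to $\g$ is the $j$-th coordinate.

\begin{theo}\label{formula}
We have $d_r=0$ unless $p-1$ divides $r$. For $u\in\HH^*(\g,\F_p)$ we have
$$d_{p-1}(u)=-\sum_{w_j=1}x_j\cup\Theta_{X_j}(u).$$
\end{theo}

We first express $\Theta_{X_j}$ in terms of the enveloping algebra. Since $\varepsilon\circ\delta_j=0$, the derivation $\delta_j$ gives rise to an endomorphism of the complex $(C,d_\g)$:
$$(\delta_j^*f)(a_1,\ldots,a_n)=\sum_{r=1}^n f(\ldots,\delta_j(a_r),\ldots).$$

\begin{lem}\label{theta}
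The endomorphism of $\HH^*(\g,\F_p)$ induced by $\delta_j^*$ is $\Theta_{X_j}$.
\end{lem}
{\em Proof.} Let $S=\Z_p[t]/(t^{p+1})$. The element $g=\sum_{m=0}^{p-1}t^mX_j^m/m!$ is a unit of $U\otimes S$. After inverting $p$ we have $\exp(tX_j)=g\cdot(1+t^pX_j^p/p!)$. Conjugating by both sides shows that the automorphism $\exp(t\ad X_j)$ of $U\otimes S$ is the composition of $\id+t^p\delta_j$ and conjugation by $g$. Inner automorphisms act trivially on
$${\rm Ext}^*_{U\otimes S/p}(S/p,S/p)\cong\HH^*(\g,\F_p)\otimes S/p.$$
Hence $\exp(t\ad X_j)$ acts on this module as $\id+t^p\delta_j^*$. \hfill$\Box$

\medskip

{\em Proof of Theorem \ref{formula}.} For $\lambda\in\Z_p^\times$, multiplication by $\lambda^w$ on $\g_w$ is an automorphism of $\g$, and so of $G$. It acts on the spectral sequence, and on $E_r^{n,w}$ it is multiplication by $\lambda^w$. Taking $\lambda$ to be a primitive root modulo $p$ gives the first statement.

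Represent $u$ by a $d_\g$-cocycle $f\in C^n$, which we can assume to be homogeneous. By Corollary \ref{star}, the class $d_{p-1}(u)$ is represented by $-\sum_j f_j$, where
$$f_j(a_0,\ldots,a_n)=\sum_{m=1}^n(-1)^mf(\ldots,\delta_j(a_{m-1})\nabla_j(a_m),\ldots).$$
Fix $j$, and define an operator $K$ on cochains of any degree by
$$(Kf)(a_1,\ldots,a_n)=\sum_{r<s}f(\ldots,\delta_j(a_r),\ldots,\nabla_j(a_s),\ldots).$$
We compare $Kd_\g f$ with $d_\g Kf$, taking the terms of (\ref{bar}) one at a time. The first term contributes equally to both, because $\varepsilon\circ\delta_j=0$. For the term containing $a_{m-1}a_m$, the Leibniz rule shows that the two contributions differ only by the summand with $(r,s)=(m-1,m)$. For the last term they differ by the summands with $s=n$. This gives
$$Kd_\g f-d_\g Kf=f_j+(-1)^{n+1}\,\delta_j^*f\cup x_j.$$
Since $d_\g f=0$, the class of $f_j$ is $(-1)^n[\delta_j^*f]\cup x_j=x_j\cup[\delta_j^*f]$. We conclude by Lemma \ref{theta}. \hfill$\Box$

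\section{Low degrees}

In this section we assume that $2\leq c<p$. To prove that $\Theta_X$ vanishes in low degrees we factor it through the action of $X$, which is zero on cohomology.

Let $\Sigma_m$ be the set of $\alpha\in\{0,\ldots,c-1\}^n$ with $\sum\alpha_j=m$.

\begin{lem}\label{homotopy}
Suppose that there is a symmetric function $\varphi\colon\Sigma_{p-1}\to\F_p$ such that

{\rm (i)} $\varphi(\alpha_1,\alpha_2,\alpha_3,\ldots)=\varphi(\alpha_1+\alpha_2,0,\alpha_3,\ldots)$ whenever $\alpha_1+\alpha_2\leq c-2$;

{\rm (ii)} $\sum_{j:\,\beta_j>0}\beta_j\,\varphi(\beta-e_j)=1$ for all $\beta\in\Sigma_p$.

\noindent Then $\Theta_X$ is zero on $\HH^n(\g,\F_p)$ for all $X\in\g$.
\end{lem}
{\em Proof.} We prove the dual statement, using the Chevalley--Eilenberg chain complex $\wedge^*(\g/p)$ with its boundary map $\partial$. Let $T=\ad X$ and $T^{[m]}=T^m/m!$ for $m<c$. We have $T^c=0$. The transpose of $\Theta_X$ is induced by
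$$\theta(Y_1\wedge\ldots\wedge Y_n)=\sum_{\beta\in\Sigma_p}T^{[\beta_1]}Y_1\wedge\ldots\wedge T^{[\beta_n]}Y_n.$$
As $\varphi$ is symmetric, we can define an endomorphism $\Phi$ of $\wedge^n(\g/p)$ by
$$\Phi(Y_1\wedge\ldots\wedge Y_n)=\sum_{\alpha\in\Sigma_{p-1}}\varphi(\alpha)\,T^{[\alpha_1]}Y_1\wedge\ldots\wedge T^{[\alpha_n]}Y_n.$$
Define $\Phi'$ on $\wedge^{n-1}(\g/p)$ in the same way from the function $\gamma\mapsto\varphi(\gamma,0)$.

For $m\leq c-2$ we have $\sum_{a+b=m}[T^{[a]}Y,T^{[b]}Y']=T^{[m]}[Y,Y']$. The brackets $[T^{a}Y,T^{b}Y']$ with $a+b\geq c-1$ are zero, and so is $T^{c-1}[Y,Y']$. Hence (i) gives $\partial\Phi=\Phi'\partial$, so that $\Phi$ sends cycles to cycles.

Extend $T$ to a derivation of $\wedge^*(\g/p)$. Since $T\circ T^{[m-1]}=mT^{[m]}$ on $\g$, condition (ii) gives $\theta=T\circ\Phi$. By Cartan's formula $T$ sends cycles to boundaries, hence so does $\theta$. \hfill$\Box$

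\begin{theo}\label{low}
Let $\g$ be graded of length $c$. Suppose that one of the following holds:

{\rm (a)} $i\leq p$ and $(c-2)i<p$;

{\rm (b)} $(c-1)(i-1)<p$.

\noindent Then $h^i(G)=h^i(\g)$.
\end{theo}
{\em Proof.} Both conditions are preserved when $i$ decreases. It is thus enough to show that all differentials vanish on classes of degree $n$, where $n\geq 1$ satisfies (a) or (b). Either condition implies $(c-1)n\leq 2(p-1)$, so by (\ref{range}) we have $d_r=0$ for $r\geq 2(p-1)$. In view of Theorem \ref{formula}, it remains to prove that $\Theta_X=0$ on $\HH^n(\g,\F_p)$ for $X\in\g_1$.

Suppose that $n<p$. We apply Lemma \ref{homotopy}. For $0\leq m<p$ write $\sigma(m)=\sum_{k=1}^m 1/k\in\F_p$.

In case (a), let $\tau(\alpha)$ be the number of coordinates of $\alpha$ equal to $c-1$, and put
$$\varphi(\alpha)=-\frac{\sigma(\tau(\alpha))}{c-1}.$$
Condition (i) is clear. Let $\beta\in\Sigma_p$. Since $(c-2)n<p$, the number $\tau=\tau(\beta)$ is positive. The coordinates of $\beta$ equal to $c-1$ add up to $\tau(c-1)$, and the others add up to $p-\tau(c-1)$. So the sum in (ii) equals $\tau(\sigma(\tau)-\sigma(\tau-1))=1$.

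In case (b), put
$$\varphi(\alpha)=-\frac1n\sum_{j=1}^n\sigma(\alpha_j).$$
Condition (i) is vacuous, because $\alpha_1+\alpha_2\leq c-2$ implies $\sum\alpha_j\leq(c-1)(n-1)-1<p-1$. All coordinates of any $\beta\in\Sigma_p$ are positive. Defining $\varphi(\beta)$ by the same formula, we have $\varphi(\beta-e_j)=\varphi(\beta)+1/(n\beta_j)$. So the sum in (ii) equals $p\varphi(\beta)+1=1$.

The only remaining case is $n=p$ and $c=2$. The operator $\Theta_X$ lowers weights by $p$, and the weights of $\wedge^p\g^\vee$ lie between $p$ and $2p$. Thus we only need to consider cocycles $u\in\wedge^p(\g_2/p)^\vee$. The cocycle condition says that $u([X,Y],Z_2,\ldots,Z_p)=0$ for all $Y\in\g_1$ and $Z_k\in\g_2$. Hence $(\Theta_Xu)(Y_1,\ldots,Y_p)=u([X,Y_1],\ldots,[X,Y_p])=0$. \hfill$\Box$

\section{Groups with $d_{p-1}\neq 0$}

Let $k=\F_{p^2}$, and let $\cO=W(k)$ be its ring of Witt vectors.

\begin{prop}\label{restriction}
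Let $\n$ be a graded Lie algebra of length $c<p$, and let $Y_j$ be a basis of $\n_1$. Suppose that some $\Theta_{Y_j}$ is non-zero on $\HH^i(\n,\F_p)$. Let $\g=\n\otimes_{\Z_p}\cO$, considered as a Lie algebra over $\Z_p$. Then $h^i(G)<h^i(\g)$.
\end{prop}
{\em Proof.} The map $Y\otimes\omega\mapsto(\bar\omega Y,\bar\omega^pY)$, where $\bar\omega\in k$ is the reduction of $\omega$, induces an isomorphism $\g\otimes_{\Z_p}k\cong(\n\otimes k)\times(\n\otimes k)$. Thus
$$\HH^*(\g,k)\cong\HH^*(\n,k)\otimes_k\HH^*(\n,k).$$
We extend $d_{p-1}$ to this space by $k$-linearity. Let $\omega_1,\omega_2$ be a $\Z_p$-basis of $\cO$. Let $x_{js}$ be the linear forms dual to the basis $Y_j\otimes\omega_s$ of $\g_1$, and let $y_j$ be the linear forms dual to the basis $Y_j$.

On the first copy of $\n\otimes k$ the automorphism $\exp(t\ad(Y_j\otimes\omega_s))$ is $\exp(t\bar\omega_s\ad Y_j)$. Hence for $u\in\HH^i(\n,\F_p)$ we have
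$$\Theta_{Y_j\otimes\omega_s}(u\otimes1)=\bar\omega_s^{\,p}\,\Theta_{Y_j}(u)\otimes 1.$$
The linear form $\sum_s\bar\omega_s^{\,p}x_{js}$ is the pullback of $y_j$ from the second copy. Theorem \ref{formula} now gives
$$d_{p-1}(u\otimes 1)=(-1)^{i+1}\sum_j\Theta_{Y_j}(u)\otimes y_j.$$
The classes $y_j\in\HH^1(\n,k)$ are linearly independent, so this is non-zero for some $u$. \hfill$\Box$

\medskip

We construct $\n$ from the following data:
\begin{itemize}
\item a free graded $\Z_p$-module $V$ of finite rank, with weights between $1$ and $c$;
\item an endomorphism $D$ of $V$ lowering weights by $1$, which we extend to a derivation of $\wedge^*V$;
\item a graded direct summand $R\subset\wedge^2V$ with weights at most $c$, such that $D(R)\subset R$.
\end{itemize}
Let $Q$ be the quotient of $\wedge^*(V/p)$ by the ideal generated by $R$. Then $D$ acts on $Q$. The automorphism $\exp(tD)$ of $V[t]$ induces an automorphism of the algebra $Q[t]$, and we write $D^{[p]}$ for the coefficient of $t^p$ in it.

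\begin{lem}\label{data}
Suppose that $u\in Q$ is an element of degree $n$ such that $Du=0$ and $D^{[p]}u\neq0$. Then for every $i\geq n$ there is a graded Lie algebra $\g$ of length $c$ with $h^i(G)<h^i(\g)$.
\end{lem}
{\em Proof.} Let $\m=V^\vee\oplus R^\vee$ be the Lie algebra in which $R^\vee$ is central and the bracket $\wedge^2V^\vee\to R^\vee$ is dual to the inclusion of $R$. The transpose of $D$ is a derivation of $\m$ raising weights by $1$. Let $\n=\Z_pX\ltimes\m$, where $X$ has weight $1$ and acts by this derivation. Then $\n$ is graded of length $c$.

The Chevalley--Eilenberg complex of $\m$ is $\wedge^*V\otimes\wedge^*R$. Its differential kills $V$ and, up to sign, embeds $R$ into $\wedge^2V$. Therefore $Q$ is a subalgebra of $\HH^*(\m,\F_p)$. The ideal $\m\subset\n$ has codimension one, so we have an exact sequence
$$\HH^n(\n,\F_p)\longrightarrow\HH^n(\m,\F_p)\stackrel{D}\longrightarrow\HH^n(\m,\F_p).$$
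Hence $u$ is the restriction of a class $\tilde u\in\HH^n(\n,\F_p)$. Restriction commutes with the action of $\exp(t\ad X)$, so $\Theta_X(\tilde u)$ restricts to $D^{[p]}u\neq0$.

For $i=n$ we can now apply Proposition \ref{restriction}. For $i>n$ we first replace $\n$ by its product with the abelian Lie algebra $\Z_p^{i-n}$ placed in weight 1, and multiply $\tilde u$ by the top cohomology class of this factor. \hfill$\Box$

\begin{exa}\label{small}
Let $V$ have the basis $f_j$, $z_j$, where $1\leq j\leq 2p-1$, with $f_j$ of weight 1 and $z_j$ of weight 2. Put $Dz_j=f_j$ and $R=0$. Write
$$(z_1+tf_1)\wedge\ldots\wedge(z_{2p-1}+tf_{2p-1})=\sum_m u_mt^m.$$
In $Q$ we have $Du_{p-1}=pu_p=0$ and $D^{[p]}u_{p-1}=\binom{2p-1}{p}u_{2p-1}\neq0$, because $\binom{2p-1}{p}\equiv1\bmod p$. Thus $h^{2p-1}(G)<h^{2p-1}(\g)$ for the group
$$G=\cO\ltimes(\cO^2)^{2p-1},$$
where $a\in\cO$ acts on each copy of $\cO^2$ by the matrix $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$.
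\end{exa}

To reach the smallest possible degree we need a non-zero module of relations.

\begin{theo}\label{class two}
For every $i\geq p+1$ there is a Lie algebra $\g$ of class $2$ with $h^i(G)<h^i(\g)$.
\end{theo}
{\em Proof.} Let $I$ and $J$ run over the subsets of $\{1,\ldots,2p-1\}$ of cardinality $p$ and $p-1$, respectively. Enlarge the module $V$ of Example \ref{small} by adding basis vectors $y_I$ of weight 1. We write $f_I$, $z_I$, $f_J$, $z_J$ for the exterior products taken in increasing order. For $j\notin J$ define a sign $s(j,J)$ by $f_j\wedge f_J=s(j,J)f_{J\cup\{j\}}$. Let $R$ be spanned by the elements
$$r_J=\sum_{j\notin J}s(j,J)\,y_{J\cup\{j\}}\wedge f_j.$$
They have weight 2 and are killed by $D$. No two of them have a monomial in common, so $R$ is a direct summand. Thus $(V,D,R)$ are data as above with $c=2$.

Consider the element $u=\sum_Iy_I\wedge z_I$ of degree $p+1$. We have
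$$Du=\sum_Jr_J\wedge z_J,\qquad D^{[p]}u=\sum_Iy_I\wedge f_I.$$
In particular, $Du=0$ in $Q$. Let $\ell\colon\wedge^{p+1}V\to\F_p$ be the linear form that takes the value 1 on each $y_I\wedge f_I$ and vanishes on all other basis monomials. If $v$ is a monomial of degree $p-1$ other than $\pm f_J$, then $\ell(r_J\wedge v)=0$. Next,
$$r_J\wedge f_J=\sum_{I\supset J}y_I\wedge f_I$$
is a sum of exactly $p$ terms, so it is also killed by $\ell$. Hence $\ell$ descends to $Q$. Finally, $\ell(D^{[p]}u)=\binom{2p-1}{p}=1$, and we conclude by Lemma \ref{data}. \hfill$\Box$

\medskip

In higher class we imitate the behaviour of $p$-th powers in a polynomial ring: the derivation $\xi\,\partial/\partial\eta$ of $\F_p[\xi,\eta]$ kills $\eta^p$, while its $p$-th divided power sends $\eta^p$ to $\xi^p$.

\begin{theo}\label{higher class}
Let $3\leq c<p$ and $(c-2)(i-1)\geq p-1$. Then there is a graded Lie algebra $\g$ of length $c$ with $h^i(G)<h^i(\g)$.
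\end{theo}
{\em Proof.} We can write $p-1=a_1+\ldots+a_m$ with $1\leq a_j\leq c-2$ and $m\leq i-1$. Put $a_0=1$. Let $V=V_0\oplus\ldots\oplus V_m$, where $V_j$ is a copy of the module of homogeneous polynomials of degree $a_j$ in $\Z_p[\xi,\eta]$. Give the monomial $\xi^a\eta^b$ the weight $b+1$, and let $D=\xi\,\partial/\partial\eta$.

For $1\leq j\leq m$ let $R_j\subset V_0\otimes V_j\subset\wedge^2V$ be the kernel of multiplication of polynomials. This is a $D$-stable direct summand. It is spanned by the elements
\begin{equation}\label{relation}
\xi\wedge\eta f-\eta\wedge\xi f,
\end{equation}
where $f$ is a monomial of degree $a_j-1$. Their weights lie between $3$ and $a_j+2\leq c$. Put $R=R_1\oplus\ldots\oplus R_m$.

Consider $u=\eta\wedge\eta^{a_1}\wedge\ldots\wedge\eta^{a_m}$, where the successive factors lie in $V_0,\ldots,V_m$. Applying (\ref{relation}) with $f=\eta^{a_j-1}$ we find that in $Q$ we have
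$$Du=(1+a_1+\ldots+a_m)\,\xi\wedge\eta^{a_1}\wedge\ldots\wedge\eta^{a_m}=0.$$
The automorphism $\exp(tD)$ replaces $\eta$ by $\eta+t\xi$, hence
$$D^{[p]}u=\xi\wedge\xi^{a_1}\wedge\ldots\wedge\xi^{a_m}.$$
This monomial has weight $m+1$. In degree $m+1$ the ideal generated by $R$ has weights at least $m+2$, so $D^{[p]}u\neq0$ in $Q$. It remains to apply Lemma \ref{data}. \hfill$\Box$

\begin{exa}
Let $p\geq5$ and $a_1=a_2=(p-1)/2$. Then $V$ has rank $p+3$ and $R$ has rank $p-1$. We obtain a group $G$ of dimension $4p+6$ and class at most $(p+3)/2$ with $h^3(G)<h^3(\g)$. By Theorem \ref{low}~(b), no graded Lie algebra of length $(p+1)/2$ has this property.
\end{exa}

\section{Nilmanifolds and saturated groups}

For a group $\Gamma$ of class 2 we write $L(\Gamma)=\Gamma/[\Gamma,\Gamma]\oplus[\Gamma,\Gamma]$ for its Lie ring.

\begin{cor}\label{nilmanifolds}
For every odd prime $p$ there is a finitely generated group $\Gamma$ of class $2$ such that $L(\Gamma)$ is torsion-free and
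$$\dim\HH^{p+1}(\Gamma,\F_p)<\dim\HH^{p+1}(L(\Gamma),\F_p).$$
In particular, the graded groups $\HH^*(\Gamma,\Z_{(p)})$ and $\HH^*(L(\Gamma),\Z_{(p)})$ are not isomorphic.
\end{cor}
{\em Proof.} The Lie algebra $\n$ attached to the data in the proof of Theorem \ref{class two} is defined over $\Z$. Let $L=L_1\oplus L_2$ be its tensor product with the ring of integers of a quadratic field in which $p$ is inert, so that $L\otimes\Z_p\cong\g$. We have $[L_1,L_1]=L_2$, because the forms $r_J$ and $x\wedge f_j$, where $x$ is dual to $X$, span a direct summand.

Choose a bilinear map $B\colon L_1\times L_1\to L_2$ with $B(a,a')-B(a',a)=[a,a']$, and let $\Gamma$ be the central extension of $L_1$ by $L_2$ with cocycle $B$. Then $L(\Gamma)\cong L$. The map $(a,z)\mapsto a+z-B(a,a)/2$ identifies the pro-$p$ completion of $\Gamma$ with $G$. Comparing the Hochschild--Serre spectral sequences of the two central extensions gives $\HH^*(\Gamma,\F_p)\cong\HH^*(G,\F_p)$, whence the inequality. The last statement follows from the universal coefficient theorem. \hfill$\Box$

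\begin{rem}
The nilmanifold with fundamental group $\Gamma$ is a principal torus bundle over a torus. The second page of the Eilenberg--Moore spectral sequence of this bundle is computed by a Koszul complex, which is the Chevalley--Eilenberg complex of $L(\Gamma)$. So this spectral sequence does not degenerate modulo $p$.
\end{rem}

Recall that a Lie algebra $\g$ with a valuation $\nu$ is {\em saturated} if $\nu>1/(p-1)$ on $\g$, and every element of valuation greater than $p/(p-1)$ lies in $p\g$. By \cite[IV.3.2.6]{L65}, the Baker--Campbell--Hausdorff formula identifies such Lie algebras with saturated $p$-valued groups of finite rank.

\begin{cor}\label{saturated}
For every odd prime $p$ there is a saturated $p$-valued group $G$ of finite rank, with Lie algebra $\g$, such that the graded groups $\HH^*(G,\Z_p)$ and $\HH^*(\g,\Z_p)$ are not isomorphic.
\end{cor}
{\em Proof.} Take $\g$ as in Theorem \ref{class two} or Example \ref{small}, and define
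$$\nu\Big(\sum_j\lambda_jX_j\Big)=\min_j\Big({\rm val}_p(\lambda_j)+\frac{p\,w_j}{2(p-1)}\Big).$$
This is a valuation because $\g$ is graded. As $w_j\in\{1,2\}$, we have $1/(p-1)<\nu(X_j)\leq p/(p-1)$, so $\g$ is saturated. The mod $p$ Betti numbers of $G$ and $\g$ are different, and we conclude by the universal coefficient theorem. \hfill$\Box$

\begin{thebibliography}{CPSK77}

\bibitem[CE56]{CE} H.~Cartan and S.~Eilenberg. {\em Homological algebra.} Princeton University Press, 1956.

\bibitem[CPSK77]{CPSK} E.~Cline, B.~Parshall, L.~Scott and W.~van der Kallen. Rational and generic cohomology. {\em Invent. Math.} {\bf 39} (1977), 143--163.

\bibitem[EHZ12]{EHZ} B.~Eick, M.~Horn and S.~Zandi. Schur multipliers and the Lazard correspondence. {\em Arch. Math.} {\bf 99} (2012), 217--226.

\bibitem[GG17]{GG} O.~Garaialde Oca\~na and J.~Gonz\'alez-S\'anchez. Transporting cohomology in Lazard correspondence. {\em J. Algebra Appl.} {\bf 16} (2017).

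\bibitem[HKN11]{HKN} A.~Huber, G.~Kings and N.~Naumann. Some complements to the Lazard isomorphism. {\em Compos. Math.} {\bf 147} (2011), 235--262.

\bibitem[Hue89]{H} J.~Huebschmann. Perturbation theory and free resolutions for nilpotent groups of class 2. {\em J. Algebra} {\bf 126} (1989), 348--399.

\bibitem[KS98]{KS} Yu.V.~Kuz'min and Yu.S.~Semenov. On the homology of a free nilpotent group of class 2. {\em Sb. Math.} {\bf 189} (1998), 527--560.

\bibitem[LP82]{LP} L.A.~Lambe and S.B.~Priddy. Cohomology of nilmanifolds and torsion-free, nilpotent groups. {\em Trans. Amer. Math. Soc.} {\bf 273} (1982), 39--55.

\bibitem[Laz54]{L54} M.~Lazard. Sur les groupes nilpotents et les anneaux de Lie. {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 71} (1954), 101--190.

\bibitem[Laz65]{L65} M.~Lazard. Groupes analytiques $p$-adiques. {\em Publ. Math. IH\'ES} {\bf 26} (1965).

\bibitem[May66]{M} J.P.~May. The cohomology of restricted Lie algebras and of Hopf algebras. {\em J. Algebra} {\bf 3} (1966), 123--146.

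\bibitem[Nom54]{N} K.~Nomizu. On the cohomology of compact homogeneous spaces of nilpotent Lie groups. {\em Ann. of Math.} {\bf 59} (1954), 531--538.

\bibitem[Pet23]{P} A.~Petrov. Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator. arXiv:2302.11389.

\bibitem[SW00]{SW} P.~Symonds and T.~Weigel. Cohomology of $p$-adic analytic groups. In: {\em New horizons in pro-$p$ groups}, Progr. Math. {\bf 184}, Birkh\"auser, 2000, 349--410.

\end{thebibliography}

\end{document}
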